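\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\K{\mathbb{K}}
\newcommand\TT{\mathbb{T}}
\newcommand\M{\mathcal{M}}
\newcommand\V{\mathcal{V}}
\newcommand\G{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cF{\mathcal{F}}
\newcommand\ein{\mathsf{in}}
\newcommand\eout{\mathsf{out}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

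\title{Betti numbers of congruence covers of the braid arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an asymptotic formula, in every degree, for the Betti numbers of the congruence covers of the complement of the braid arrangement. For $1\le k\le n-2$, the $k$th Betti number of the mod $\ell$ cover is asymptotic to $\binom{n+1}{k+3}\,k!\,\ell^{k(k+3)/2}$. To prove this we show that the $k$th characteristic variety of the pure braid group has dimension $k(k+3)/2$ over every field, however large the number of strands, and that its components of this dimension all come from forgetting points.

As an application, we decide which characters of rank at least $k(k+3)/2$ lie in the $k$th homological Bieri--Neumann--Strebel--Renz invariant of the pure braid group, and we find the largest rank of a free abelian quotient whose kernel has type $\FP_k$. By a separate argument we show that the minimal number of generators of the level 4 braid group equals its first Betti number. This answers a question of Kordek and Margalit.
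\end{abstract}

\maketitle

\section{Introduction}

Let $X_n=\{(z_1,\dots,z_n)\in\C^n \mid z_i\neq z_j \text{ for } i\neq j\}$ be the complement of the braid arrangement. It is a classifying space for the pure braid group $\PB_n$. For $\ell\geq 1$, the \emph{mod $\ell$ congruence cover} $X_n(\ell)$ is the cover corresponding to the kernel of
\[
\PB_n\to H_1(\PB_n;\ZZ/\ell)\cong(\ZZ/\ell)^{\binom n2}.
\]
By a theorem of Brendle and Margalit \cite{BM}, the fundamental group of $X_n(2)$ is the level 4 braid group $\B_n[4]$. Kordek and Margalit \cite{KM} proved that
\begin{equation}\label{eq:km}
b_1(\B_n[4])=3\binom n4+3\binom n3+\binom n2,
\end{equation}
and they remarked on the lack of earlier general formulas for Betti numbers of congruence covers of $X_n$.

Our main result, Theorem~\ref{thm:char}, determines the dimension and the top-dimensional components of the higher characteristic varieties of $X_n$. These varieties control the Betti numbers of all finite abelian covers. From the theorem and its proof we obtain
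\begin{enumerate}
\item the leading term of each Betti number of $X_n(\ell)$ (Theorem~\ref{thm:betti}),
\item a description of the homological Bieri--Neumann--Strebel--Renz invariants of $\PB_n$ on all characters of large rank (Theorem~\ref{thm:sigma}), and
\item the largest rank of a free abelian quotient of $\PB_n$ with kernel of type $\FP_k$ (Corollary~\ref{cor:fp}).
\end{enumerate}
We also give
\begin{enumerate}
\setcounter{enumi}{3}
\item a generating set for $\B_n[4]$ of the smallest possible size (Theorem~\ref{thm:gen}).
\end{enumerate}

Most earlier work on these questions concerns degree 1. Cohen and Suciu \cite{CS} found the components of the first characteristic variety of $X_n$ that contain the trivial character, and Koban, McCammond, and Meier \cite{KMM} computed the Bieri--Neumann--Strebel invariant of $\PB_n$. In both cases the answer is a list of $\binom{n+1}4$ two-dimensional families, one for each cross-ratio. In higher degrees, Zaremsky \cite{Zar} showed that the first $n-2$ homotopical $\Sigma$-invariants of $\PB_n$ are distinct, and Denham \cite{Den} computed the higher resonance varieties of some graphic arrangements. To our knowledge the dimensions of the higher characteristic varieties of $X_n$ were not known.

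We now state the results precisely. Throughout the paper we write
\[
D(k)=\frac{k(k+3)}2=k+\binom{k+1}2 .
\]

\subsection*{Statement of the main theorem: characteristic varieties}

Let $[n]=\{1,\dots,n\}$ and $[n]_\infty=[n]\cup\{\infty\}$. We view a point of $X_n$ as a configuration of $n+1$ points on the Riemann sphere by setting $z_\infty=\infty$. For $S\subseteq[n]_\infty$ with $|S|=k+3$, let $\M_{0,S}$ be the moduli space of spheres with marked points labeled by $S$. Forgetting the other points gives a map
\[
p_S:X_n\to\M_{0,S}.
\]
The space $\M_{0,S}$ is the complement of $D(k)$ hyperplanes in $\C^k$, and $p_S$ induces a surjection
\[
\phi_S:\PB_n\to H_1(\M_{0,S};\ZZ)\cong\ZZ^{D(k)}.
\]

Let $\K$ be an algebraically closed field and let $\TT=\Hom(\PB_n,\K^\times)$, a torus of dimension $\binom n2$. Each $\rho\in\TT$ defines a one-dimensional module $\K_\rho$. The \emph{$k$th characteristic variety} is the closed subset
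\[
\V^k(X_n)=\{\rho\in\TT\mid H_k(X_n;\K_\rho)\neq0\}.
\]
Here $k$ is the homological degree; the varieties $V_d(X_n)$ of \cite{KM} all concern degree 1. We denote by $\TT_S$ the subtorus of characters that factor through $\phi_S$.

\begin{theorem}\label{thm:char}
Let $1\le k\le n-2$. Then $\V^k(X_n)$ has dimension $D(k)$. Its irreducible components of this dimension are exactly the $\binom{n+1}{k+3}$ subtori $\TT_S$ with $|S|=k+3$. At a general point $\rho$ of each of them, $\dim H_k(X_n;\K_\rho)=k!$.
\end{theorem}

In particular the dimension does not depend on $n$, and no component of top dimension is translated away from the trivial character.

\subsection*{Betti numbers}

The Betti numbers of the congruence covers of a finite complex are polynomial periodic in $\ell$, by work of Sarnak and Adams \cite{SA}. For the braid arrangement we find the degree and the leading coefficient.

\begin{theorem}\label{thm:betti}
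Fix $1\le k\le n-2$ and a field $\K$. As $\ell\to\infty$ through integers that are invertible in $\K$, we have
\[
\dim H_k(X_n(\ell);\K)=\binom{n+1}{k+3}\,k!\;\ell^{D(k)}+O\bigl(\ell^{D(k)-1}\bigr).
\]
\end{theorem}

For example, $b_2(X_n(\ell))\sim2\binom{n+1}5\ell^5$ and $b_3(X_n(\ell))\sim6\binom{n+1}6\ell^9$, while the cover has degree $\ell^{\binom n2}$. The only other positive degree with nonzero homology is $n-1$. Because $X_n\cong\C\times\C^\times\times\M_{0,[n]_\infty}$, it has the same leading term as degree $n-2$.

\subsection*{Finiteness properties}

The Bieri--Neumann--Strebel--Renz invariant $\Sigma^k(\PB_n;\ZZ)$ is an open subset of the sphere of nonzero homomorphisms $\xi:\PB_n\to\R$ modulo positive scaling. It determines which subgroups containing the commutator subgroup have type $\FP_k$ \cite{BR}. By the \emph{rank} of $\xi$ we mean the rank of the abelian group $\xi(\PB_n)$.

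\begin{theorem}\label{thm:sigma}
Let $1\le k\le n-2$ and let $\xi:\PB_n\to\R$ have rank at least $D(k)$. Then $[\xi]$ lies outside $\Sigma^k(\PB_n;\ZZ)$ if and only if $\xi$ factors through $\phi_S$ for some $S$ with $|S|=k+3$. In particular every character of rank greater than $D(k)$ lies in $\Sigma^k(\PB_n;\ZZ)$.
\end{theorem}

\begin{corollary}\label{cor:fp}
Let $1\le k\le n-2$. There is a surjection $\PB_n\to\ZZ^r$ with kernel of type $\FP_k$ if and only if $r\le\binom n2-D(k)$.
\end{corollary}

\subsection*{A vanishing theorem}

All of the above statements come from one theorem. Let $\phi:G\to\ZZ^d$ be a homomorphism. We say that a $G$-module $\Lambda$ is \emph{$\phi$-generic} if $1-g$ acts bijectively on $\Lambda$ for every $g\notin\ker\phi$. No finiteness condition is placed on $\Lambda$.

\begin{theorem}\label{thm:vanish}
Let $\phi:\PB_n\to\ZZ^d$ be surjective and let $\Lambda$ be a $\phi$-generic module. If $H_k(\PB_n;\Lambda)\neq0$, then $d\le D(k)$. If moreover $k\geq 1$ and $d=D(k)$, then $\ker\phi=\ker\phi_S$ for some $S$ with $|S|=k+3$.
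\end{theorem}

\subsection*{Generators for the level 4 braid group}

Kordek and Margalit \cite{KM} asked whether $\B_n[4]$ can be generated by as few elements as \eqref{eq:km} allows. The bound that comes from the index is superexponential in $n$; see the discussion by Nakamura \cite{Nak}. The answer to their question is yes.

\begin{theorem}\label{thm:gen}
The minimal number of generators of $\B_n[4]$ is $3\binom n4+3\binom n3+\binom n2$.
\end{theorem}

The generators are explicit words of length at most 6 in the Artin generators of $\PB_n$.

\subsection*{What remains open}

We do not classify the components of $\V^k(X_n)$ of dimension less than $D(k)$, and so we do not obtain exact values for the higher Betti numbers of a fixed cover such as $X_n(2)$. Our finiteness results are homological: for $k\geq2$ we do not show that the kernels in Corollary~\ref{cor:fp} are finitely presented. Finally, the other tower that begins with $\PB_n$ and $\B_n[4]$, that of the level $m$ braid groups, behaves differently and is not treated here. Luo and Watanabe \cite{LW} have shown that its first Betti numbers are bounded for odd $n\geq7$.

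\subsection*{Outline of the paper}

Sections~\ref{sec:tori}--\ref{sec:extremal} contain the proof of Theorem~\ref{thm:vanish}. The homomorphism $\phi$ is induced by a map $f:X_n\to(\C^\times)^d$ whose coordinates are monomials in the differences $z_i-z_j$. In Section~\ref{sec:tori} we show that homology in degree $k$ forces the existence of a subvariety $Y\subseteq X_n$ with $\dim f(Y)+2\codim Y\le k$. This step is a variant of known generic vanishing theorems.

The main difficulty is that $Y$ is an arbitrary subvariety, and we must bound the number of monomials that can degenerate along it, independently of $n$. We do this in Section~\ref{sec:forms}. A logarithmic form on $X_n$ is determined by its Hessian at a single point, and degeneracy along $Y$ forces a large block of that Hessian to vanish. A matroid argument then lets us replace the whole Hessian by small principal submatrices. In Section~\ref{sec:extremal} we analyze the case of equality.

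Theorems~\ref{thm:char} and~\ref{thm:betti} are deduced in Section~\ref{sec:char}, and Theorem~\ref{thm:sigma} and Corollary~\ref{cor:fp} in Section~\ref{sec:sigma}. Section~\ref{sec:gen}, which is elementary and can be read on its own, proves Theorem~\ref{thm:gen}.

\section{Vanishing from maps to tori}\label{sec:tori}

In this section we convert a nonzero homology group into a subvariety. The argument follows the generic vanishing theorem of Gabber and Loeser \cite{GL}. For proper maps and generic rank one coefficients, the corresponding statement in terms of the defect of semismallness is due to Liu, Maxim, and Wang \cite{LMW}. We need maps that are not proper and modules that are not finitely generated, so we include a proof.

A sheaf of abelian groups on a complex variety, with its classical topology, is \emph{weakly constructible} if it is locally constant on each stratum of some finite algebraic stratification. We will use Artin's vanishing theorem in the following form: if $\cF$ is weakly constructible on an affine variety $W$, then $H^p(W;\cF)=0$ for $p>\dim W$. See \cite[Section 10.3]{KS} or \cite{Nori}.

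\begin{proposition}\label{prop:tori}
Let $X$ be a smooth connected quasi-projective variety, let $f:X\to(\C^\times)^d$ be a morphism, and let $\Lambda$ be a $\pi_1(X)$-module that is generic for $f_*:\pi_1(X)\to\ZZ^d$. If $H_k(X;\Lambda)\neq0$, then there is a smooth irreducible locally closed subvariety $Y\subseteq X$ with
\[
\dim f(Y)+2\codim Y\le k .
\]
\end{proposition}

\begin{proof}
Let $N=\dim X$ and let $\cL$ be the local system defined by $\Lambda$. By resolution of singularities there is a smooth projective compactification $\bar X$ of $X$, with simple normal crossing boundary, on which each coordinate of $f$ extends to a morphism to $\mathbb P^1$. Let $\Delta$ be the set where some coordinate equals $0$ or $\infty$. It is a union of boundary components, and a meridian $\mu$ of any one of them has $f_*(\mu)\neq0$. Set $X'=\bar X\setminus\Delta$. Then $f$ extends to a proper map $f':X'\to(\C^\times)^d$. Let $\cL'$ be the extension of $\cL$ by zero to $X'$, and let $j:X'\to\bar X$ be the inclusion.

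We first claim that $Rj_*\cL'$ has zero stalks along $\Delta$. A small polydisk about a point of $\Delta$ meets $X'$ in a product $\mathbb D^\times\times W$, where the punctured disk $\mathbb D^\times$ is transverse to a component of $\Delta$. On this product $\cL'$ is pulled back from $S^1\times W$. Its restriction to each circle $S^1\times\{w\}$ is either zero or a local system whose monodromy is given by a meridian $\mu$. Since $1-\mu$ is bijective, each of these restrictions has zero cohomology. Proper base change for $S^1\times W\to W$ gives the claim.

By Poincar\'e duality and the claim,
\[
H_k(X;\Lambda)\cong H^{2N-k}_c(X;\cL)\cong H^{2N-k}(\bar X;j_!\cL')\cong H^{2N-k}(X';\cL').
\]
Let $\cF^q=R^qf'_*\cL'$. Its stalk at $t$ is $H^q_c(f^{-1}(t);\cL)$. It is weakly constructible, because the pair $(X',X)$ is topologically locally trivial over the strata of an algebraic stratification of $(\C^\times)^d$ \cite{Ver}. The Leray spectral sequence provides $p$ and $q$ with $p+q=2N-k$ and $H^p((\C^\times)^d;\cF^q)\neq0$.

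Apply Artin's theorem to the closure of the support of $\cF^q$. We find an irreducible stratum $Z$ of dimension $s\geq p$ on which the stalks of $\cF^q$ are nonzero. Every fiber of $f$ over $Z$ is then nonempty and has complex dimension at least $q/2$. So $f^{-1}(Z)$ has an irreducible component of dimension at least $s+q/2$ that dominates $Z$. Its smooth locus $Y$ satisfies
\[
\dim f(Y)+2\codim Y\le s+2N-2s-q\le 2N-p-q=k. \qedhere
\]
\end{proof}

\section{Logarithmic forms along a submanifold}\label{sec:forms}

Let $\Omega_n$ be the vector space of 1-forms
\[
\omega=\sum_{i<j}a_{ij}\,d\log(z_i-z_j),\qquad a_{ij}=a_{ji}\in\C.
\]
Taking cohomology classes identifies $\Omega_n$ with $H^1(X_n;\C)$. Let $E\subseteq\Omega_n$ be a subspace and let $Y\subseteq X_n$ be a nonempty locally closed complex submanifold. The \emph{rank of $E$ along $Y$} is the largest rank of the evaluation map $E\to T^*_yY$ for $y\in Y$. Subspaces of small rank were related to resonance by Cohen, Denham, Falk, and Varchenko \cite{CDFV}. This section is devoted to the following bound.

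\begin{proposition}\label{prop:bound}
Suppose that $Y$ has codimension $e$ and that $E$ has rank at most $s$ along $Y$. Set $c=s+e$. Then
\[
\dim E\le\beta(c,e),\qquad\text{where}\quad\beta(c,e)=D(c)+e(c+1).
\]
\end{proposition}

The second term of $\beta$ cannot be dropped. For instance, set $w_i=z_i-z_5$ and consider the hypersurface $w_1w_2=w_3w_4$ in $X_5$. The three monomials
\[
\frac{w_1w_2}{w_3w_4},\qquad\frac{w_2(w_1-w_3)}{w_3(w_4-w_2)},\qquad\frac{w_2(w_1-w_4)}{w_4(w_3-w_2)}
\]
are constant on it. Their logarithmic differentials span a space with $c=e=1$ and dimension $3>D(1)$.

We will use two identities, both checked by expanding:
\begin{gather}
\beta(s+e,e)=D(s+2e)-\binom{e+1}2,\label{eq:beta}\\
\beta(c_1+c_2,e_1+e_2)=\beta(c_1,e_1)+\beta(c_2,e_2)+c_1c_2+c_1e_2+c_2e_1.\label{eq:super}
\end{gather}

\subsection{The Hessian}

Each $\omega\in\Omega_n$ is locally the differential of a function. We write $\Hess_y\omega$ for the matrix of second derivatives of this function at $y$, regarded as a symmetric bilinear form on $\C^n$. Its off-diagonal entries are
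\begin{equation}\label{eq:hess}
(\Hess_y\omega)_{ij}=\frac{a_{ij}}{(y_i-y_j)^2}.
\end{equation}
Thus the Hessian at one point determines $\omega$.

Fix $E$ and $Y$ as in Proposition~\ref{prop:bound}. Since $\beta$ is increasing in $c$, we may assume that the rank is exactly $s$. For $J\subseteq[n]$ let $\C^J\subseteq\C^n$ be the corresponding coordinate subspace. For $y\in Y$ define
\begin{align*}
U_J(y)&=T_yY\cap\C^J,\\
V_J(y)&=\{v\in U_J(y)\mid\omega_y(v)=0\text{ for all }\omega\in E\},\\
K_J(y)&=\{\omega\in E\mid\omega_y|_{\C^J}=0,\text{ and }a_{ij}=0\text{ for all distinct }i,j\in J\}.
\end{align*}
Each of these is the kernel of a matrix depending holomorphically on $y$. After replacing $Y$ by a nonempty open subset, we may assume that the evaluation map has rank $s$ everywhere and that all the $U_J$, $V_J$, and $K_J$ are holomorphic vector bundles over $Y$. Set
\[
e(J)=|J|-\dim U_J,\qquad c(J)=|J|-\dim V_J .
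\]
These are the dimensions of the images of $\C^J$ in $\C^n/U_{[n]}(y)$ and $\C^n/V_{[n]}(y)$. In particular both are monotone in $J$, and $e([n])=e$ and $c([n])=c$.

\begin{lemma}\label{lem:hess}
Let $\omega\in E$ and $y\in Y$, and suppose that $\omega_y|_{\C^J}=0$. Then $\Hess_y\omega(u,v)=0$ for all $u\in U_J(y)$ and $v\in V_J(y)$.
\end{lemma}

\begin{proof}
Extend $v$ to a local holomorphic section of $V_J$. The function $\omega(v)$ vanishes on $Y$. Differentiating it in the direction $u$ gives $\Hess_y\omega(u,v)+\omega_y(\partial_uv)=0$. The last term is zero because $\partial_uv\in\C^J$.
\end{proof}

\begin{lemma}\label{lem:codim}
If $|J|\le2c(J)+1$, then $K_J(y)$ has codimension at most $\beta(c(J),e(J))$ in $E$.
\end{lemma}

\begin{proof}
The covector $\omega_y|_{\C^J}$ annihilates $V_J(y)$, so its vanishing imposes at most $c(J)$ conditions on $\omega\in E$. When these hold, Lemma~\ref{lem:hess} says that the restriction of $\Hess_y\omega$ to $\C^J$ vanishes on $U_J\times V_J$. A symmetric form with this property defines a linear map $V_J\to(\C^J/U_J)^*$, and if that map is zero then the form descends to $\C^J/V_J$. So these forms make up a space of dimension at most
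\[
e(J)\bigl(|J|-c(J)\bigr)+\binom{c(J)+1}2 .
\]
If the restricted Hessian is zero, then $\omega\in K_J(y)$ by \eqref{eq:hess}. We add the two counts and use $|J|-c(J)\le c(J)+1$.
\end{proof}

\subsection{Separating the variables}

Say that $J\subseteq[n]$ is \emph{critical} if it is minimal under inclusion among the sets with $|J|>2c(J)$. A critical set is nonempty. The next lemma is a matroid version of Castelnuovo's argument that $2r-1$ points of $\mathbb P^{r-1}$ in general position impose independent conditions on quadrics. The way we use it is modeled on the bound for the number of abelian relations of a web \cite{CG}.

\begin{lemma}\label{lem:critical}
Let $J$ be critical. Then $|J|=2c(J)+1$. Moreover, for each $j\in J$ and $y\in Y$ there are $u,v\in V_J(y)$ with $u_j=v_j=1$ and $u_iv_i=0$ for all $i\neq j$.
\end{lemma}

\begin{proof}
By minimality, $|J|-1\le2c(J\setminus\{j\})\le2c(J)<|J|$. This gives the first statement.

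Regard the coordinates $z_i$ with $i\in J$ as linear functionals on $V_J(y)$. For nonempty $A\subseteq J$, the common kernel of the $z_i$ with $i\in A$ is $V_{J\setminus A}(y)$. So the span of these functionals has dimension
\[
|A|-c(J)+c(J\setminus A)\ \geq\ |A|-\frac{|J|-1}2+\frac{|J|-|A|}2\ =\ \frac{|A|+1}2 ,
\]
where we have used minimality again.

Now list the $z_i$ with $i\in J$, and list $z_j$ a second time. By the last inequality, any $m$ members of the list span a space of dimension at least $m/2$. A theorem of Horn \cite{Horn}, extended to matroids by Edmonds \cite{Edm}, states that a finite list of vectors with this property can be partitioned into two linearly independent lists. The two copies of $z_j$ lie in different parts. We obtain a partition $J\setminus\{j\}=A_1\sqcup A_2$ such that $z_j$ is not in the span of the $z_i$ with $i\in A_1$, nor in the span of those with $i\in A_2$. Choose $u$ with $u_j=1$ that vanishes on $A_1$, and $v$ with $v_j=1$ that vanishes on $A_2$.
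\end{proof}

\begin{lemma}\label{lem:rows}
Let $J$ be critical, let $x\in Y$, and let $\omega\in K_J(x)$. Then $a_{ij}=0$ whenever $j\in J$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection that forgets the coordinates in $J$. Its restriction to $Y$ has constant rank. Let $Y_J$ be a small connected neighborhood of $x$ in the fiber of $\pi|_Y$ through $x$. This is a manifold with tangent bundle $U_J$.

Let $E'\subseteq E$ be the subspace where $a_{ij}=0$ for all distinct $i,j\in J$. For $\eta\in E'$ with coefficients $a_{ij}$, and for $j\in J$, define a rational function of one variable by
\[
h_j^\eta(t)=\sum_{i\notin J}\frac{a_{ij}}{t-x_i}.
\]
At a point $y\in Y_J$ we have $\eta_y|_{\C^J}=\sum_{j\in J}h_j^\eta(y_j)\,dz_j$. So $K_J(y)$ consists of those $\eta\in E'$ with $h_j^\eta(y_j)=0$ for all $j\in J$. The restriction of $\Hess_y\eta$ to $\C^J$ is diagonal, with entries $(h_j^\eta)'(y_j)$. Applying Lemma~\ref{lem:hess} to the vectors $u$ and $v$ of Lemma~\ref{lem:critical}, we find
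\begin{equation}\label{eq:double}
(h_j^\eta)'(y_j)=0\qquad\text{for all }\eta\in K_J(y)\text{ and }j\in J .
\end{equation}

We claim that the subspace $K_J(y)\subseteq E'$ does not depend on $y\in Y_J$. Let $\eta(y)$ be a local holomorphic section of $K_J$, viewed as a function with values in $E'$. Differentiate the identity $h_j^{\eta(y)}(y_j)=0$ along a tangent vector $w$ to $Y_J$. By \eqref{eq:double}, the result is $h_j^{\partial_w\eta}(y_j)=0$, and so $\partial_w\eta\in K_J(y)$. A subbundle of a trivial bundle that is closed under differentiation is locally constant, which proves the claim.

Therefore $h_j^\omega(y_j)=0$ for all $y\in Y_J$. The coordinate $y_j$ is not constant on $Y_J$, since Lemma~\ref{lem:critical} gives a tangent vector with $u_j=1$. Hence the rational function $h_j^\omega$ is zero, and so are its residues $a_{ij}$ for $i\notin J$. The coefficients with $i\in J$ vanish by the definition of $K_J(x)$.
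\end{proof}

\subsection{The dimension bound}

We can now assemble the lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
We use induction on $n$. For $n\le1$ we have $\Omega_n=0$. Fix $x\in Y$. If $n\le2c$, then Lemma~\ref{lem:codim} applies to $J=[n]$, and we are done because $K_{[n]}(x)=0$.

If $n>2c$, then there is a critical set $J$. Let $K=K_J(x)$. By Lemmas~\ref{lem:codim} and~\ref{lem:critical},
\[
\dim E\le\beta(c(J),e(J))+\dim K .
\]
By Lemma~\ref{lem:rows}, the forms in $K$ are pulled back along the projection $\pi:X_n\to X_{n-|J|}$ that forgets $J$. After shrinking $Y$ around $x$, the image $\pi(Y)$ is a submanifold of codimension $e-e(J)$. At the point $\pi(y)$, the forms in $K$ annihilate $\pi(V_{[n]}(y))$, which is tangent to $\pi(Y)$ and has codimension $c-c(J)$ in $\C^{n-|J|}$. The inductive hypothesis gives
\[
\dim K\le\beta(c-c(J),e-e(J)).
\]
The proposition now follows from \eqref{eq:super}.
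\end{proof}

\section{The extremal case}\label{sec:extremal}

In this section we identify the subspaces that attain the bound of Proposition~\ref{prop:bound} when $Y=X_n$, and then we prove Theorem~\ref{thm:vanish}.

Let $\Omega_S\subseteq\Omega_n$ be the pullback under $p_S$ of the span of the logarithmic differentials of units on $\M_{0,S}$. It corresponds to $p_S^*H^1(\M_{0,S};\C)$. When $S=I\cup\{\infty\}$ with $I\subseteq[n]$, it consists of the forms that involve only indices in $I$ and satisfy $\sum a_{ij}=0$.

\begin{proposition}\label{prop:extremal}
Let $k\geq1$. Suppose that $E\subseteq\Omega_n$ has dimension $D(k)$ and has rank at most $k$ along $X_n$. Then $E=\Omega_S$ for some $S$ with $|S|=k+3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bound} the rank is exactly $k$. For general $x\in X_n$ let $C_x\subseteq(\C^n)^*$ and $E_x\subseteq E$ be the image and the kernel of evaluation at $x$. By Lemma~\ref{lem:hess} with $J=[n]$, and by \eqref{eq:hess}, the Hessian embeds $E_x$ in $\Sym^2C_x$. Both spaces have dimension $\binom{k+1}2$, so
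\[
\Hess_x:E_x\to\Sym^2C_x
\]
is an isomorphism. For a holomorphic vector field $\theta$ and $\omega\in E_x$, the differential at $x$ of the function $\omega(\theta)$ is $\Hess_x\omega(\theta_x,\cdot)$. We deduce:
\begin{equation}\label{eq:field}
\text{if $C_x$ does not annihilate $\theta_x$, then }C_x=\{d(\omega(\theta))_x\mid\omega\in E_x\}.
\end{equation}

First take $\theta=\sum z_i\partial_i$. Then $\omega(\theta)=\sum a_{ij}$ is constant. Since $C_x\neq0$, it follows from \eqref{eq:field} that this constant is zero for every $\omega\in E$. In other words $E\subseteq\Omega_{[n]_\infty}$.

Next take $\theta=\sum z_i^2\partial_i$. Then $\omega(\theta)$ is the linear form
\[
r(\omega)=\sum_{i<j}a_{ij}(z_i+z_j).
\]
This vector field moves $z_1,\dots,z_n$ by M\"obius transformations, so in $\M_{0,[n]_\infty}$ it has the effect of moving only the point labeled $\infty$. The symmetric group of $[n]_\infty$ acts on $\M_{0,[n]_\infty}$, preserving both the hypothesis and the conclusion of the proposition. Some form in $E$ is nonzero on some $\partial_i$. After exchanging $i$ and $\infty$, we may therefore assume that $R=r(E)$ is nonzero. Then \eqref{eq:field} gives
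\[
C_x=r(E_x)\subseteq R\qquad\text{for general }x .
\]

We claim that $\dim R\le k+1$. Let $E'=E\cap\ker r$ and let $k'$ be its rank along $X_n$. For general $x$, the space $E'\cap E_x$ has dimension $\binom{k+1}2-k=\binom k2$. As above, the Hessian embeds it in the symmetric square of a $k'$-dimensional space, so $k'\geq k-1$. Thus $\dim E'=k'+\binom k2\geq D(k-1)$. The claim follows, since $D(k)-D(k-1)=k+1$.

Let $I\subseteq[n]$ be the set of indices that occur in some form in $E$. For general $x$ there is a covector $\nu\in C_x$ with $\nu_i\neq0$ for all $i\in I$. Its square is the Hessian of some $\omega\in E_x$, and by \eqref{eq:hess} this form has $a_{ij}\neq0$ for all distinct $i,j\in I$. Let $v\in\C^n$ be annihilated by $R$. Since $C_y\subseteq R$ for general $y$, the form $\omega$ vanishes on the constant vector field $v$:
\[
\sum_{i<j}a_{ij}\frac{v_i-v_j}{z_i-z_j}=0 .
\]
Hence $v_i=v_j$ for all $i,j\in I$. This shows that $R$ contains every $z_i-z_j$ with $i,j\in I$, and so $|I|\le k+2$ by the claim. Finally $E\subseteq\Omega_{I\cup\{\infty\}}$, and the latter space has dimension $\binom{|I|}2-1\le D(k)$. So the two spaces are equal and $|I|=k+2$.
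\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
The winding numbers of the functions $z_i-z_j$ form a basis for $H^1(X_n;\ZZ)$. So $\phi=f_*$ for a map $f=(f_1,\dots,f_d):X_n\to(\C^\times)^d$ whose coordinates are Laurent monomials in these functions. Let $E\subseteq\Omega_n$ be the span of the $d\log f_i$. It has dimension $d$ because $\phi$ is surjective.

Let $Y$ be the subvariety given by Proposition~\ref{prop:tori}, let $e$ be its codimension, and let $s=\dim f(Y)$. Then $s+2e\le k$, and $E$ has rank $s$ along $Y$. By Proposition~\ref{prop:bound} and \eqref{eq:beta},
\[
d\le D(s+2e)-\binom{e+1}2\le D(k).
\]
If $d=D(k)$, then $e=0$ and $s=k$. In that case $Y$ is open and dense, so $E$ has rank $k$ along $X_n$. For $k\geq1$, Proposition~\ref{prop:extremal} gives $E=\Omega_S$. The surjections $\phi$ and $\phi_S$ onto free abelian groups then define the same subspace of $H^1(\PB_n;\C)$, and so they have the same kernel.
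\end{proof}

\section{Characteristic varieties and Betti numbers}\label{sec:char}

Here we prove Theorems~\ref{thm:char} and~\ref{thm:betti}. Since $X_n$ is homotopy equivalent to a finite complex, the function
\[
h_k(\rho)=\dim H_k(X_n;\K_\rho)
\]
is bounded and upper semicontinuous on $\TT$. An irreducible closed subset $Z\subseteq\TT$ has a tautological character $\rho_Z:\PB_n\to\K(Z)^\times$ with values in its function field. The general value of $h_k$ on $Z$ is the dimension of $H_k(X_n;\K(Z)_{\rho_Z})$ over $\K(Z)$.

\begin{lemma}\label{lem:coset}
Let $|S|=k+3$ and let $\rho\in\TT$. The general value of $h_k$ on the coset $\rho\TT_S$ is $k!$ if $\rho\in\TT_S$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
By the theorem of Fadell and Neuwirth \cite{FN}, the map $p_S$ is a fiber bundle whose fiber $P$ is connected and has the homotopy type of a finite complex, and $\M_{0,S}$ has Euler characteristic $(-1)^kk!$. Let $\tau$ be the tautological character of $\pi_1(\M_{0,S})$ with values in $\mathbb F=\K(\TT_S)$. The general value of $h_k$ is computed by the Serre spectral sequence
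\[
E^2_{pq}=H_p(\M_{0,S};W_q\otimes_\K\mathbb F_\tau),\qquad W_q=H_q(P;\K_\rho).
\]
If $g\in\pi_1(\M_{0,S})$ is nonzero in homology, then $\tau(g)$ is transcendental over $\K$. So $g$ does not have $1$ as an eigenvalue on the finite-dimensional space $W_q\otimes\mathbb F_\tau$.

We may thus apply Proposition~\ref{prop:tori} to the embedding $f:\M_{0,S}\to(\C^\times)^{D(k)}$ given by the equations of the deleted hyperplanes. Every subvariety $Y$ has $\dim f(Y)+2\codim Y\geq k$, so $E^2_{pq}=0$ for $p<k$. Also $E^2_{pq}=0$ for $p>k$, since $\M_{0,S}$ is affine of dimension $k$. Hence the homology in total degree $k$ is $E^2_{k0}$, which has dimension $k!\dim W_0$. Finally, $W_0$ is one-dimensional if $\rho$ is trivial on $\pi_1(P)$, that is, if $\rho\in\TT_S$, and it is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $Z$ be an irreducible component of $\V^k(X_n)$. Let $\phi:\PB_n\to\ZZ^d$ be the map onto the image of $\rho_Z$ modulo torsion. The module $\K(Z)_{\rho_Z}$ is $\phi$-generic and has nonzero homology in degree $k$. The values of $\rho_Z$ generate the field $\K(Z)$ over $\K$, so Theorem~\ref{thm:vanish} gives
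\[
\dim Z\le d\le D(k).
\]

Suppose that $\dim Z=D(k)$. Then $\ker\phi=\ker\phi_S$ for some $S$ with $|S|=k+3$. On this kernel the values of $\rho_Z$ are roots of unity, hence constants. So $Z$ lies in a coset of $\TT_S$, and it equals that coset for reasons of dimension. By Lemma~\ref{lem:coset} we have $Z=\TT_S$.

Conversely, each $\TT_S$ lies in $\V^k(X_n)$ by Lemma~\ref{lem:coset}, and it is a component because it has dimension $D(k)$. These tori are distinct: $S\cap[n]$ is the set of indices that occur in $\Omega_S$, and together with $|S|$ this determines $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
We may assume that $\K$ is algebraically closed. As $\ell$ is invertible in $\K$, the regular representation of the deck group is a direct sum of characters, and so
\[
\dim H_k(X_n(\ell);\K)=\sum_{\rho^\ell=1}h_k(\rho).
\]
By Theorem~\ref{thm:char} there is a closed set $W\subset\TT$ of dimension less than $D(k)$ outside of which $h_k$ equals $k!$ times the sum of the indicator functions of the $\TT_S$ with $|S|=k+3$. Each $\TT_S$ contains exactly $\ell^{D(k)}$ characters with $\rho^\ell=1$.

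It remains to see that $W$ contains $O(\ell^{\dim W})$ such characters. An irreducible subvariety of $\TT$ of dimension $m$ and degree $\delta$ contains at most $\delta\ell^m$ of them. This follows from B\'ezout's theorem and induction on $m$, by cutting with the $\ell$ hyperplanes on which a nonconstant coordinate is an $\ell$th root of unity. Since $h_k$ is bounded, the theorem follows.
\end{proof}

\section{Finiteness properties}\label{sec:sigma}

In this section we prove Theorem~\ref{thm:sigma} and Corollary~\ref{cor:fp}. We use two standard facts about a group $G$ with a finite classifying space.

The first is due to Bieri and Renz \cite{BR}. The set $\Sigma^k(G;\ZZ)$ is open, and a subgroup $N$ containing $[G,G]$ has type $\FP_k$ if and only if $[\xi]\in\Sigma^k(G;\ZZ)$ for every nonzero $\xi$ that vanishes on $N$.

The second is Sikorav's criterion; see the appendix to \cite{Bieri}. The Novikov ring $\Lambda_\xi$ consists of the formal sums $\sum n_gg$ with integer coefficients such that, for each $C\in\R$, only finitely many terms have $\xi(g)\le C$. Then $[\xi]\in\Sigma^k(G;\ZZ)$ if and only if $H_j(G;\Lambda_\xi)=0$ for all $j\le k$. Conventions differ on the sign of $\xi$ here. This does not matter for $\PB_n$, because complex conjugation on $X_n$ induces an automorphism that takes every $\xi$ to $-\xi$.

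\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Let $\phi:\PB_n\to\ZZ^d$ be the map onto the image of $\xi$, so that $d\geq D(k)$. If $\xi(g)\neq0$, then $1-g$ is a unit in $\Lambda_\xi$, with inverse a geometric series. So $\Lambda_\xi$ is $\phi$-generic. If $[\xi]\notin\Sigma^k(\PB_n;\ZZ)$, then $H_j(\PB_n;\Lambda_\xi)\neq0$ for some $j\le k$. Theorem~\ref{thm:vanish} forces $j=k$ and $d=D(k)$, and it shows that $\xi$ factors through some $\phi_S$ with $|S|=k+3$.

For the converse we show that no nonzero character factoring through $\phi_S$ lies in $\Sigma^k(\PB_n;\ZZ)$, whatever its rank. Since $\Sigma^k(\PB_n;\ZZ)$ is open, it is enough to treat surjections $\xi:\PB_n\to\ZZ$. Take $\K=\C$. For all $t\in\C^\times$ the character $t^\xi$ lies in $\TT_S\subseteq\V^k(X_n)$. Hence $H_k(\ker\xi;\C)$ has positive rank over $\C[t^{\pm1}]$, and $\ker\xi$ does not have type $\FP_k$. So one of $[\xi]$ and $[-\xi]$ lies outside $\Sigma^k(\PB_n;\ZZ)$, and by the symmetry above both do.
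\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fp}]
The kernels of surjections $\PB_n\to\ZZ^r$ correspond to the $r$-dimensional rational subspaces $L\subseteq\Hom(\PB_n,\R)$. Such a kernel has type $\FP_k$ exactly when the sphere of $L$ lies in $\Sigma^k(\PB_n;\ZZ)$.

If $r>\binom n2-D(k)$, then $L$ contains a nonzero character that factors through $\phi_S$, for any $S$ with $|S|=k+3$. We have just seen that this character lies outside $\Sigma^k(\PB_n;\ZZ)$.

Now let $r\le\binom n2-D(k)$. The characters of rank at most $D(k)$ lie in a countable union of subspaces of dimension $D(k)$. Almost every real $r$-dimensional subspace meets this union only at $0$, and by Theorem~\ref{thm:sigma} its sphere lies in $\Sigma^k(\PB_n;\ZZ)$. The sphere is compact and $\Sigma^k(\PB_n;\ZZ)$ is open, so the same holds for every nearby rational subspace.
\end{proof}

\section{A minimal generating set for the level 4 braid group}\label{sec:gen}

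It remains to prove Theorem~\ref{thm:gen}. The lower bound is \eqref{eq:km}, so our task is to exhibit the generators.

Let $T_{ij}$ be the Artin generators of the pure braid group, with the conventions of \cite{KM}. Fix $m\geq1$ and write $t_i=T_{i,m+1}$. These elements freely generate a normal subgroup $F_m$ with $\PB_{m+1}=F_m\rtimes\PB_m$. Let $F_m^2$ be the kernel of $F_m\to(\ZZ/2)^m$. Since the level 4 braid group is the kernel of the mod 2 abelianization of the pure braid group, we have
\begin{equation}\label{eq:split}
\B_{m+1}[4]=F_m^2\rtimes\B_m[4].
\end{equation}
Let $I=\{a,a+1,\dots,b\}\subseteq[m]$ be an interval. The Dehn twist about the round curve that surrounds the points of $I$ acts on $F_m$ by conjugating each $t_i$ with $i\in I$ by $(t_a\cdots t_b)^{\pm1}$ and fixing the other generators. So some element of $\B_m[4]$ acts by the automorphism
\[
\psi_I(t_i)=\begin{cases}ut_iu^{-1}&i\in I\\ t_i&i\notin I,\end{cases}\qquad\text{where }u=(t_a\cdots t_b)^2 .
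\]

Let $\G_m\subset F_m^2$ consist of the following elements:
\begin{align*}
&t_i^2&&\text{for }1\le i\le m,\\
&t_jt_i^2t_j^{-1},\quad t_it_j^2t_i^{-1},\quad(t_it_j)^2&&\text{for }1\le i<j\le m,\\
&t_l(t_it_j)^2t_l^{-1},\quad t_i(t_jt_l)^2t_i^{-1},\quad t_it_lt_j^2t_l^{-1}t_i^{-1}&&\text{for }1\le i<j<l\le m .
\end{align*}

\begin{proposition}\label{prop:gen}
The smallest $\B_m[4]$-invariant subgroup $H$ of $F_m$ that contains $\G_m$ is $F_m^2$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m\geq2$. An increasing map $[m]\to[m+1]$ induces a homomorphism $\PB_m\to\PB_{m+1}$ that relabels the Artin generators. By induction, $H$ therefore contains every word in $F_m^2$ that omits one of the letters $t_i$.

Let $Q$ be the Cayley graph of $(\ZZ/2)^m$, with one directed edge labeled $t_i$ leaving each vertex for each $i$. Then $F_m^2=\pi_1(Q,0)$. We call $(1,\dots,1)$ the \emph{top vertex}, and we let $Q'$ be the graph obtained by deleting it and its edges. The graph $Q'$ is the union of the $m$ subgraphs on which one coordinate vanishes. These subgraphs and their pairwise intersections are connected and contain $0$. By van Kampen's theorem and the previous paragraph, $\pi_1(Q',0)\subseteq H$.

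Write $\ein_i$ and $\eout_i$ for the edges labeled $t_i$ that end and begin at the top vertex, respectively. For each of these $2m$ edges $\epsilon$, choose a path $\gamma_\epsilon$ from $0$ to the top vertex that stays in $Q'$ until it traverses $\epsilon$. Define an equivalence relation by
\[
\epsilon\sim\epsilon'\iff\gamma_\epsilon\gamma_{\epsilon'}^{-1}\in H.
\]
Say that a loop makes the \emph{passage} $(\epsilon,\epsilon')$ when it arrives at the top vertex along $\epsilon$ and leaves along $\epsilon'$. Any loop is the product of the elements $\gamma_\epsilon\gamma_{\epsilon'}^{-1}$ for its successive passages, interspersed with elements of $\pi_1(Q',0)$. So it suffices to show that all $2m$ edges are equivalent. We prove two claims.

\smallskip
\noindent\emph{Claim 1. If $m\geq3$ and $b=a+1$, then $\ein_b\sim\eout_a$ if and only if $\ein_a\sim\eout_b$.}

Let $I=\{a,b\}$ and let $y$ be the product of the $t_i$ with $i\notin I$. The word $h=yt_ay^{-1}t_a^{-1}$ omits $t_b$, so $H$ contains $h$ and also
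\[
\psi_I(h)=y\,(ut_au^{-1})\,y^{-1}\,(ut_a^{-1}u^{-1}).
\]
Since $I\neq[m]$, this loop can meet the top vertex only between $y$ and $y^{-1}$. We follow the $I$-coordinates there. The word $u$ visits $00,10,11,01,00$ and makes the passage $(\ein_b,\eout_a)$. After the letter $t_a$, the word $u^{-1}$ visits $10,11,01,00,10$ and makes the passage $(\eout_b,\ein_a)$. These are the only two passages of an element of $H$, which gives the claim.

\smallskip
\noindent\emph{Claim 2. If $m\geq4$ and $(a,b,c)=(a,a+1,a+2)$, then $\ein_c\sim\eout_a$, $\ein_a\sim\eout_b$, and $\ein_b\sim\eout_c$.}

Let $I=\{a,b,c\}$, define $y$ as before, and let $p\in\{1,t_a,t_c\}$. The word $h=pyp^{-1}t_by^{-1}t_b^{-1}$ omits $t_a$ or $t_c$, so $H$ contains
\[
\psi_I(h)=(upu^{-1})\,y\,(up^{-1}t_bu^{-1})\,y^{-1}\,(ut_b^{-1}u^{-1}).
\]
Again only the part between $y$ and $y^{-1}$ can meet the top vertex. In the $I$-coordinates, this part runs through $u$ starting at the endpoint of $p$, moves to $010$ by way of $000$, and then runs backwards through the loop $u$ based at $010$. The relevant loops are as follows.
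\[
\begin{array}{c|c|c}
\text{start}&\text{successive vertices of }u&\text{passage}\\ \hline
000&100,\ 110,\ 111,\ 011,\ 001,\ 000&(\ein_c,\eout_a)\\
100&000,\ 010,\ 011,\ 111,\ 101,\ 100&(\ein_a,\eout_b)\\
001&101,\ 111,\ 110,\ 010,\ 000,\ 001&(\ein_b,\eout_c)\\
010&110,\ 100,\ 101,\ 001,\ 011,\ 010&\text{none}
\end{array}
\]
So $\psi_I(h)$ makes exactly one passage, and the three choices of $p$ give the three equivalences.

\smallskip
We now finish the proof. For $m=2$, the three elements of $\G_2$ that involve both letters give $\ein_1\sim\eout_1$, $\ein_2\sim\eout_2$, and $\ein_2\sim\eout_1$. For $m=3$, the three elements of $\G_3$ that involve all letters give $\ein_2\sim\eout_1$, $\ein_3\sim\eout_2$, and $\ein_2\sim\eout_2$, and then Claim 1 gives $\ein_1\sim\eout_2$ and $\ein_2\sim\eout_3$. In both cases all edges are equivalent.

For $m\geq4$, the two claims give $\ein_i\sim\eout_j$ whenever $|i-j|=1$. So the $\ein_i$ with $i$ odd and the $\eout_j$ with $j$ even lie in one class, and the remaining edges also lie in one class. Claim 2 gives $\ein_3\sim\eout_1$, which shows that these classes coincide.
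\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By \eqref{eq:split}, Proposition~\ref{prop:gen}, and induction, $\B_n[4]$ is generated by $\G_1\cup\dots\cup\G_{n-1}$. The number of these elements is
\[
\sum_{m=1}^{n-1}\left(m+3\binom m2+3\binom m3\right)=\binom n2+3\binom n3+3\binom n4 .
\]
By \eqref{eq:km}, no smaller set generates.
\end{proof}

\end{document}
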